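\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\p}{\operatorname{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vtheta}{\bm\theta}
\newcommand{\vZ}{\bm Z}
\newcommand{\vy}{\bm y}
\newcommand{\oF}{\overline F}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\allowdisplaybreaks

\title{\bf Extremal Specification Tests of Time Series\\ at All Thresholds and All Lags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study specification tests for location--scale models that use the positions of the $k$ largest absolute residuals. Hoga (2021) gave a $\chi^2$-limit for such a Portmanteau statistic, assuming a fixed number $D$ of lags, Pareto-type innovations and $\sqrt n\ll k\ll n$. We show that every polynomial of bounded degree in the exceedance indicators leads, with probability approaching one, to the same decision as it would with the true innovations. This holds for every intermediate $k$, uniformly in the polynomial and the critical value. With simulated critical values, the Portmanteau test is therefore valid for all $D<n$. The absolute innovations need only satisfy $xf(x)=o(\sqrt{1-F(x)})$. This condition admits the Gaussian law, and we show that it is necessary. The $\chi^2$ critical values are valid for all numbers of lags up to $D_n$ if and only if $k^2/n\to\infty$ and $D_n=o(\min\{n^2/k^2,n^{2/3}\})$. We also remove the trimming from the functional test, and we show that uniform consistency of the residuals alone does not ensure the $\chi^2$-limit.
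\end{abstract}

\section{Motivation}

Risk forecasts from ARMA--GARCH and related models rest on the premise that the standardized innovations are independent. If large innovations still arrive in clusters, the forecasts fail when they are most needed. It is thus natural to check a fitted model by looking at the dates of its largest residuals. This paper determines when such checks may ignore the fact that the model was estimated.

Classical diagnostics cannot ignore it. Tests based on squared residual autocorrelations need corrections that depend on the estimator (Li and Mak, 1994; Berkes et al., 2003). One remedy is a particular way of splitting the sample (Davis and Fernandes, 2024; Tao et al., 2026). In the tails, estimation effects often vanish by themselves, as Chan et al.\ (2007) and Hill (2015) found for marginal tail quantities. For serial dependence, Davis et al.\ (2012) used the extremogram of the residuals as an informal diagnostic. Hoga (2021) turned it into a test, with a $\chi^2_D$-limit for a Portmanteau statistic with $D$ lags and a Brownian bridge limit for a functional version.\footnote{All references to this paper are to the arXiv version of August 2021.} To our knowledge, these remain the most general results for the two statistics.

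They leave three gaps. First, the innovations must have a Pareto-type tail, so that even Gaussian GARCH models are excluded. Second, the number $k$ of exceedances must be much larger than $\sqrt n$, which rules out the most extreme thresholds. Third, $D$ must be fixed. Diverging lags are well understood for ordinary autocorrelations (Hong, 1996; Xiao and Wu, 2011), but exceedance indicators are sparse and depend discontinuously on the estimator.

Our main result closes all three gaps. Theorem~\ref{thm:main} shows that any bounded-degree polynomial in the residual exceedance indicators equals its innovation-based counterpart up to a factor $1+o_{\p}(1)$, uniformly over all such polynomials. No limit law and no non-degeneracy condition is involved. The innovation-based statistic is exactly distribution-free, so simulation gives valid critical values for every intermediate $k$ and every $D<n$. We then find the exact range in which $\chi^2$ critical values can be used, and we extend the functional limit theorem.

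We also show that our conditions on the tail and on the residuals are sharp. A by-product is that the high-level approximation condition in Hoga (2021) is too weak for the $\chi^2$-limit stated there. Our replacement holds for the standard APARCH and ARMA--GARCH models, with any $\sqrt n$-consistent estimator.

From Hoga (2021) we take the test statistics and the idea of enclosing the residuals between bounds that do not depend on the estimator. The main new step draws on the sensitivity theory of polynomial threshold functions (Harsha et al., 2009; Diakonikolas et al., 2009; Kane, 2012; OpenAI, 2026). That theory treats random changes of independent bits. Here the changes are chosen by an arbitrary estimator, and the number of exceedances is fixed. We handle the latter constraint by self-correction of low-degree polynomials, a device from computer science (Rubinfeld and Sudan, 1996).

Section~\ref{sec:main} contains the model and the results, and Section~\ref{sec:concl} concludes. The Appendix verifies our assumptions for specific models and gives all proofs.

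\section{Main Results}\label{sec:main}

\subsection{Location--Scale Model}

Let $\mathcal F_t$ be generated by the observations and any exogenous variables up to time $t$. The null hypothesis, maintained throughout, is
\begin{equation}\label{eq:model}
Y_t=\mu_t(\vtheta^\circ)+\sigma_t(\vtheta^\circ)\varepsilon_t ,
\end{equation}
where $\mu_t$ and $\sigma_t>0$ are $\mathcal F_{t-1}$-measurable and the $\varepsilon_t$ are i.i.d., with $\varepsilon_t$ independent of $\mathcal F_{t-1}$. An estimator $\widehat\vtheta$ yields residuals $\widehat\varepsilon_t=[Y_t-\widehat\mu_t(\widehat\vtheta)]/\widehat\sigma_t(\widehat\vtheta)$, $t=1,\ldots,n$. Here $\widehat\mu_t(\vtheta)$ and $\widehat\sigma_t(\vtheta)$ are $\mathcal F_{t-1}$-measurable and may use artificial initial values. We write $F$ for the distribution function of $|\varepsilon_t|$, $\oF=1-F$, and $x^*\le\infty$ for the upper endpoint of $F$.

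\begin{assumption}\label{ass:F}
For some $C_F\in(0,x^*)$, $F$ is absolutely continuous on $[C_F,\infty)$, with a density $f$ such that $xf(x)/\sqrt{\oF(x)}\to0$ as $x\uparrow x^*$.
\end{assumption}

This is much weaker than the von Mises condition $xf(x)/\oF(x)\to\alpha\in(0,\infty)$ of Hoga (2021). It covers normal, Laplace, lognormal and Student tails, and it needs no domain of attraction. It holds whenever $f$ is absolutely continuous on $(C_F,\infty)$ with finite Fisher information for scale. To see this, apply the Cauchy--Schwarz inequality to $xf(x)=-\int_x^\infty\{1+sf'(s)/f(s)\}f(s)\,ds$.

\begin{assumption}\label{ass:res}
For every $\delta>0$ there are $\mathcal F_{t-1}$-measurable $\Delta_t=\Delta_{n,t}\ge0$ with
\begin{equation}\label{eq:bracket}
\liminf_{n\to\infty}\p\Big\{\big|\log(1+|\widehat\varepsilon_t|)-\log(1+|\varepsilon_t|)\big|\le\Delta_t\ \text{ for }t=1,\ldots,n\Big\}\ge1-\delta,
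\end{equation}
such that one of the following holds:
\begin{enumerate}
\item[(a)] $\sum_t\Delta_t^2=O_{\p}(1)$ and, if $x^*<\infty$, also $\max_t\Delta_t=o_{\p}(1)$;
\item[(b)] $\sum_t\Delta_t^2=o_{\p}(n/k)$, $\max_t\Delta_t=O_{\p}(1)$, and $xf(x)=O(\oF(x))$ as $x\uparrow x^*$.
\end{enumerate}
\end{assumption}

One may take for $\Delta_t$ the supremum of
\begin{equation}\label{eq:Delta}
\big|\log\{\sigma_t(\vtheta^\circ)/\widehat\sigma_t(\vtheta)\}\big|+|\mu_t(\vtheta^\circ)-\widehat\mu_t(\vtheta)|/\widehat\sigma_t(\vtheta)
\end{equation}
over a shrinking neighborhood of $\vtheta^\circ$ that contains $\widehat\vtheta$ with high probability. Case (a) is what $\sqrt n$-consistency gives in a smooth model. Case (b) allows slower estimators when the tail is heavy. Appendix~\ref{app:models} has the details.

\begin{assumption}\label{ass:k}
The integers $k=k(n)$ satisfy $k\to\infty$ and $k/n\to0$.
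\end{assumption}

\subsection{The Tail Copula and Polynomial Statistics}

Let $\widehat R_t$ be the rank of $|\widehat\varepsilon_t|$ in decreasing order, with ties broken in any way. Let $R_t$ be the corresponding rank of $|\varepsilon_t|$, with ties broken at random. Then $(R_1,\ldots,R_n)$ is a uniformly distributed permutation. The pre-asymptotic tail copula at lag $d$ is estimated by
\[
\widehat\Lambda_n^{(d)}(x,y)=\frac1k\sum_{t=d+1}^nI\{\widehat R_t\le kx,\ \widehat R_{t-d}\le ky\}.
\]
In the absence of ties, this is the estimator of Hoga (2021).

Fix levels $0<x_1<\cdots<x_L$ and put $k_l=\lfloor kx_l\rfloor$. The \emph{exceedance patterns} $\widehat\vZ,\vZ\in\{0,\ldots,L\}^n$ have the entries
\[
\widehat Z_t=\#\{l:\widehat R_t\le k_l\},\qquad Z_t=\#\{l:R_t\le k_l\}.
\]
Let $\mathcal Q_r$ be the class of real functions on $\{0,\ldots,L\}^n$ that are sums of functions of at most $r$ coordinates. These are the polynomials of degree at most $r$ in the exceedance indicators. Their coefficients are unrestricted. Our main result is the following.

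\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:F}--\ref{ass:k} hold. For every $r\in\mathbb N$ and $\eta>0$, as $n\to\infty$,
\[
\sup_{Q\in\mathcal Q_r}\p\big\{|Q(\widehat\vZ)-Q(\vZ)|>\eta|Q(\vZ)|\big\}\longrightarrow0 .
\]
\end{thm}

The proof is in Appendix~\ref{app:main}. Since $\mathcal Q_r$ contains $Q-c$ along with $Q$, the choice $\eta=1/2$ gives
\begin{equation}\label{eq:sign}
\sup_{Q\in\mathcal Q_r}\ \sup_{c\in\mathbb R}\ \p\big\{\operatorname{sgn}(Q(\widehat\vZ)-c)\ne\operatorname{sgn}(Q(\vZ)-c)\big\}\longrightarrow0,
\end{equation}
where $\operatorname{sgn}0=0$. So the residuals and the innovations lead to the same decision, whatever the critical value and however discrete the statistic.

\subsection{The Portmanteau Test}

The Portmanteau statistic of Hoga (2021) is
\[
\mathcal P_n^{(D)}(x,y)=\frac n{xy}\sum_{d=1}^D\Big[\widehat\Lambda_n^{(d)}(x,y)-\frac knxy\Big]^2 .
\]
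Let $\widetilde{\mathcal P}_n^{(D)}(x,y)$ be the same statistic computed from the $R_t$. Its law depends only on $(n,k,D,x,y)$. For every $D$, the statistic is a polynomial of degree at most four with at most two levels. Hence \eqref{eq:sign} yields:

\begin{cor}\label{cor:all}
Let Assumptions~\ref{ass:F}--\ref{ass:k} hold. For all $x,y>0$, as $n\to\infty$,
\[
\max_{1\le D<n}\ \sup_{c\in\mathbb R}\big|\p\{\mathcal P_n^{(D)}(x,y)>c\}-\p\{\widetilde{\mathcal P}_n^{(D)}(x,y)>c\}\big|\longrightarrow0 .
\]
In particular, the test that rejects above the $(1-\alpha)$-quantile of $\widetilde{\mathcal P}_n^{(D)}(x,y)$ has size at most $\alpha+o(1)$, uniformly in $D<n$.
\end{cor}

The quantile is obtained by drawing random permutations, and the model is never refitted. The same applies to versions of the statistic with lag weights or other centerings. For the leading case $x=y=1$, the next result says exactly when simulation can be replaced by $\chi^2$ critical values.

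\begin{thm}\label{thm:chi}
Let Assumptions~\ref{ass:F}--\ref{ass:k} hold and $1\le D_n<n$. Then
\[
\max_{1\le D\le D_n}\ \sup_{c\in\mathbb R}\big|\p\{\mathcal P_n^{(D)}(1,1)\le c\}-\p\{\chi^2_D\le c\}\big|\longrightarrow0
\]
if and only if $k^2/n\to\infty$ and $D_n=o\big(\min\{n^2/k^2,\ n^{2/3}\}\big)$.
\end{thm}

Theorem~\ref{thm:chi} is proved in Appendix~\ref{app:chi}. It shows that the requirement $k/\sqrt n\to\infty$ comes from the $\chi^2$-approximation and has nothing to do with estimation.

\subsection{The Functional Portmanteau Test}

For $\iota\in[0,1/2)$, let
\[
\mathcal F_n^{(D)}=n\sum_{d=1}^D\int_\iota^{1-\iota}\Big[\widehat\Lambda_n^{(d)}(2-2z,2z)-\frac kn(2-2z)2z\Big]^2dz .
\]
If the integral is evaluated by a fixed quadrature rule, the resulting statistic belongs to $\mathcal Q_4$. Simulated critical values are then valid for all $k$ and $D$, by \eqref{eq:sign}. For the exact integral we have the following result, which also covers the untrimmed case $\iota=0$.

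\begin{thm}\label{thm:fun}
Let Assumptions~\ref{ass:F}--\ref{ass:k} hold, let $k^2/n\to\infty$, and fix $D$ and $K_0>0$. The processes $\sqrt n\{\widehat\Lambda_n^{(d)}(x,y)-(k/n)xy\}$, $d=1,\ldots,D$, converge jointly in $\ell^\infty([0,K_0]^2)$ to independent Brownian sheets. Hence, for all $x,y>0$ and $\iota\in[0,1/2)$,
\[
\mathcal P_n^{(D)}(x,y)\dto\chi_D^2,\qquad \mathcal F_n^{(D)}\dto4\sum_{d=1}^D\int_\iota^{1-\iota}B_d^2(z)\,dz ,
\]
where $B_1,\ldots,B_D$ are independent Brownian bridges.
\end{thm}

We prove Theorem~\ref{thm:fun} in Appendix~\ref{app:fun}.

\subsection{Sharpness of the Assumptions}

The conditions on $F$ and on the residuals cannot be relaxed, even for a single lag.

\begin{thm}\label{thm:sharp}
In each of the following cases there are a model \eqref{eq:model}, whose absolute innovations have the distribution function $F$, and a $\sqrt n$-consistent estimator, such that $\mathcal P_n^{(1)}(1,1)$ does not converge in distribution to $\chi_1^2$.
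\begin{enumerate}
\item[(i)] $F$ is any continuous distribution function that violates Assumption~\ref{ass:F}, and $k$ is a suitable sequence with $k/n\to0$ and $k^2/n\to\infty$. The residuals satisfy Assumption~\ref{ass:res}(a).
\item[(ii)] $xf(x)/\oF(x)\to\alpha\in(0,\infty)$ as $x\to\infty$, and $k$ is any sequence with $k/n\to0$ and $k^2/n\to\infty$. The residuals satisfy \eqref{eq:bracket} with $\max_t\Delta_t\to0$ and $\sum_t\Delta_t^2=O_{\p}(n/k)$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:sharp}. By part (i) and Theorem~\ref{thm:fun}, a continuous $F$ satisfies Assumption~\ref{ass:F} if and only if the $\chi^2$-limit holds for all residuals obeying Assumption~\ref{ass:res}(a) and all $\sqrt n\ll k\ll n$. By part (ii), the $o_{\p}(n/k)$ in Assumption~\ref{ass:res}(b) cannot be replaced by $O_{\p}(n/k)$.

\begin{rem}
Assumption~3 of Hoga (2021) asks only that the residual errors tend to zero uniformly. The example for part (ii) satisfies Assumptions~1--4 of that paper, so its Theorem~1 needs a stronger hypothesis. The gap is in the proof of its Lemma~3, where a moment inequality for centered sums is applied to sums of indicators. Theorems~\ref{thm:fun} and~\ref{thm:models} restore the conclusions for the models of Appendix~\ref{app:models}.
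\end{rem}

\section{Conclusion}\label{sec:concl}

Under a tail condition that is necessary and sufficient, the positions of the largest residuals can be treated as a random permutation in any test statistic of bounded degree. The extremal Portmanteau test can therefore be used with light or heavy tails, at any intermediate threshold and with any number of lags.

Some questions remain open. We treat the exact integral in $\mathcal F_n^{(D)}$ only for fixed $D$ and $k/\sqrt n\to\infty$. Maxima over a diverging number of lags are not polynomials of bounded degree, and they are not covered. We also give no rates of convergence and no finite-sample evidence.

\appendix
\numberwithin{equation}{section}

\section{APARCH and ARMA--GARCH Models}\label{app:models}

In the appendices, $C$ is a constant that may vary between occurrences, and ``w.p.a.~1'' means with probability approaching one. We put $p=k/n$ and $\lambda=k^2/n$.

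The APARCH model with known power $\delta^\circ>0$ is $Y_t=\sigma_t\varepsilon_t$, where
\[
\sigma_t^{\delta^\circ}=\omega+\sum_{j=1}^{q_1}\big\{\alpha_{+,j}(Y_{t-j})_+^{\delta^\circ}+\alpha_{-,j}(Y_{t-j})_-^{\delta^\circ}\big\}+\sum_{j=1}^{q_2}\beta_j\sigma_{t-j}^{\delta^\circ}.
\]
We assume that the true coefficients are positive with $\bar\beta=\sum_j\beta_j^\circ<1$, and that $Y_t$ is strictly stationary with a finite moment of some positive order. In the ARMA--GARCH model, $Y_t$ is a causal and invertible ARMA process. Its noise $X_t=\sigma_t\varepsilon_t$ is a stationary GARCH process with positive coefficients and finite variance. In both models the recursions are started at zero.

\begin{thm}\label{thm:models}
In both models, $\widehat\vtheta-\vtheta^\circ=O_{\p}(n^{-1/2})$ implies Assumption~\ref{ass:res}(a). If $x^*<\infty$, the first $\ell_n$ residuals are to be discarded for this, where $\ell_n\to\infty$ and $\ell_n=o(n)$. In the APARCH model with $xf(x)=O(\oF(x))$, Assumption~\ref{ass:res}(b) holds if $\widehat\vtheta-\vtheta^\circ=O_{\p}(n^{-c})$ and $k=o(n^{2c})$ for some $c\in(0,1/2]$.
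\end{thm}

\begin{proof}
Consider all $\vtheta$ whose coordinates are within $u$ of the true ones, where $u$ is small and volatility coefficients are measured on the log scale. We show that \eqref{eq:Delta} is at most
\begin{equation}\label{eq:form}
\Delta_t=u\Gamma_t+\varrho^t\Gamma^\circ .
\end{equation}
Here $\varrho<1$, $\Gamma^\circ$ is finite and $\mathcal F_0$-measurable, and $\Gamma_t$ is stationary, $\mathcal F_{t-1}$-measurable and square integrable. In the APARCH model, $\Gamma_t$ has a finite moment of any prescribed order. Then $\sum_t\Delta_t^2=O_{\p}(1+nu^2)$, and all claims follow by taking for $u$ a large multiple of the rate of the estimator.

\emph{APARCH.} Iterate the recursion to write $\sigma_t^{\delta^\circ}(\vtheta)=\sum_{i\ge0}T_{t,i}(\vtheta)$, where $T_{t,i}$ collects the terms with exactly $i$ factors $\beta_j$. Then $T_{t,i}(\vtheta)$ is within a factor $e^{\pm(i+1)u}$ of $T_{t,i}(\vtheta^\circ)$, and
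\[
T_{t,i}(\vtheta^\circ)\le C\bar\beta^{\,i}\Big(1+\max_{1\le l\le iq_2+q_1}|Y_{t-l}|^{\delta^\circ}\Big).
\]
The weights $w_{t,i}=T_{t,i}(\vtheta^\circ)/\sigma_t^{\delta^\circ}(\vtheta^\circ)$ sum to one. As in Francq and Zako\"ian (2004), we use that $w_{t,i}\le\{T_{t,i}(\vtheta^\circ)/\omega^\circ\}^s$ for every $s\in(0,1]$. It follows that each $L^\nu$-norm of $w_{t,i}$ decays geometrically in $i$. For $u\le u_0$,
\[
\big|\log\{\sigma_t^{\delta^\circ}(\vtheta)/\sigma_t^{\delta^\circ}(\vtheta^\circ)\}\big|\le u\sum_{i\ge0}(i+1)e^{(i+1)u_0}w_{t,i},
\]
and the sum is in $L^\nu$ if $u_0$ is small. The difference $\sigma_t^{\delta^\circ}(\vtheta)-\widehat\sigma_t^{\delta^\circ}(\vtheta)$ has $\mathcal F_0$-measurable starting values, and it obeys the homogeneous recursion for $t>q_1$. So it decays geometrically, uniformly in $\vtheta$. Since $\widehat\sigma_t^{\delta^\circ}(\vtheta)\ge\omega$, we obtain \eqref{eq:form}.

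\emph{ARMA--GARCH.} The coefficients of the inverse ARMA filter and their derivatives decay geometrically, uniformly near $\vtheta^\circ$. Hence the ARMA residuals satisfy
\[
|\widehat X_t(\vtheta)-X_t|\le A_t:=Cu\sum_{i\ge1}\varrho^i|Y_{t-i}|+C\sum_{i\ge t}\varrho^i|Y_{t-i}| .
\]
Further, $\widehat\sigma_t^2(\vtheta)=c_{0,t}+\sum_{1\le i<t}c_i\widehat X_{t-i}^2(\vtheta)$ with $c_{0,t}\ge\omega$ and $0\le c_i\le C\varrho^i$. By the triangle inequality in $\ell^2$, replacing $\widehat X$ by $X$ changes $\log\widehat\sigma_t(\vtheta)$ by at most $C(\sum_{1\le i<t}\varrho^iA_{t-i}^2)^{1/2}$. After this replacement, the first part applies. As $\E Y_t^2<\infty$, the additional terms have the form \eqref{eq:form}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\zeta_t$ be i.i.d.\ uniform variables, independent of everything else, and include $\zeta_1,\ldots,\zeta_t$ in $\mathcal F_t$. Put
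\[
V_t=\oF(|\varepsilon_t|)+\zeta_t\p\{|\varepsilon_1|=x\}\big|_{x=|\varepsilon_t|},\qquad \widehat V_t=\oF(|\widehat\varepsilon_t|).
\]
Then $V_t$ is uniform on $(0,1)$ and independent of $\mathcal F_{t-1}$. We may take $R_t$ to be the rank of $V_t$ in increasing order, and $\widehat V_t$ is non-decreasing in $\widehat R_t$. For a constant $K>0$, define
\[
\xi_t=\frac{V_t}{Kp},\qquad\widehat\xi_t=\frac{\widehat V_t}{Kp},\qquad W=\{t:\xi_t\le1\},\qquad\mathcal H_t=\mathcal F_t\vee\sigma(W).
\]
Given $\mathcal H_{t-1}$, the variable $\xi_t$ is uniform on $(0,1)$ if $t\in W$.

We use four propositions, which are proved in Subsection~\ref{app:props}. Assumptions~\ref{ass:F} and~\ref{ass:res} enter only through the first.

\begin{prop}\label{prop:loc}
There are constants $\rho_n\to0$ and $\mathcal H_{t-1}$-measurable $g_t\ge0$ with $\sum_{t\in W}g_t^2\le\rho_n^2$ such that, w.p.a.~1,
\begin{equation}\label{eq:loc}
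|\widehat\xi_t-\xi_t|\le g_t\ \text{ for all }t\in W,\qquad\widehat\xi_t>1/4\ \text{ for all }t\notin W .
\end{equation}
If $W'\subset W$ is a function of $W$ and $|W'|\to\infty$ in probability, then
\begin{equation}\label{eq:count}
\sup_{u\in[0,1]}\#\{t\in W':|\xi_t-u|\le g_t\}=o_{\p}(|W'|^{1/2}).
\end{equation}
\end{prop}

The second proposition concerns a polynomial $q$ of degree at most $r$ on $\{-1,1\}^N$. Write $\vy^T$ for $\vy$ with the signs in $T$ reversed, and put $c_T(\vy)=\sum_{T'\subset T}(-1)^{|T\setminus T'|}q(\vy^{T'})$. Then $c_T=0$ for $|T|>r$, and
\begin{equation}\label{eq:newton}
q(\vy^T)-q(\vy)=\sum_{\emptyset\ne T'\subset T}c_{T'}(\vy).
\end{equation}

\begin{prop}\label{prop:cube}
For every $\delta>0$ there is a constant $M=M(r,\delta)$, independent of $N$ and $q$, with the following property. If $\vy$ is uniform on $\{-1,1\}^N$, then with probability at least $1-\delta$ there is a set $E$ of at most $M$ coordinates such that
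\[
\sum_{T\ne\emptyset,\ T\cap E=\emptyset}c_T(\vy)^2\le Mq(\vy)^2 .
\]
\end{prop}

For the remaining two propositions, take $K=16x_L$, $c_0=\frac13\min_l(x_l-x_{l-1})$ with $x_0=0$, and $b=\lfloor c_0k\rfloor$. Choose integers $a\to\infty$ with $a=o(\sqrt k)$ such that, for $W'=W$, the supremum in \eqref{eq:count} is less than $a$ w.p.a.~1. Define the disjoint \emph{bands} and their \emph{core} by
\begin{gather*}
B_l^-=\{t:k_l-b<R_t\le k_l\},\qquad B_l^+=\{t:k_l<R_t\le k_l+b\},\\
X=\bigcup_l\{t:k_l-a<R_t\le k_l+a\}.
\end{gather*}
Let $\xi_{(j)}$ be the increasing order statistics, $\tau_l^-=\xi_{(k_l-a+1)}$ and $\tau_l^+=\xi_{(k_l+a)}$. Put
\[
S=\bigcup_l\{t\in B_l^-\setminus X:\xi_t\ge\tau_l^--g_t\}\cup\{t\in B_l^+\setminus X:\xi_t\le\tau_l^++g_t\}.
\]
For a subset $A$ of the bands, $\vZ^A$ is the pattern obtained from $\vZ$ by moving each $t\in A\cap B_l^\pm$ to the other side of level $l$.

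\begin{prop}\label{prop:flip}
W.p.a.~1, $\widehat\vZ=\vZ^A$ for a set $A\subset X\cup S$ with $|A\cap B_l^-|=|A\cap B_l^+|=:a_l\le2a$ for all $l$.
\end{prop}

Using auxiliary randomization, match $B_l^-$ with $B_l^+$ by a uniformly random bijection, and put the resulting $b$ \emph{pairs} of level $l$ in a uniformly random order. Let $\mathcal Y$ be the set of pairs that meet $X\cup S$ or are among the first $2(r+2)a$ pairs of their level. For a set $T$ of pairs, $\vZ^T$ stands for $\vZ^{\cup T}$.

\begin{prop}\label{prop:swap}
For every $\eta>0$,
\[
\sup_{Q\in\mathcal Q_r}\p\Big\{\max_{T\subset\mathcal Y}|Q(\vZ^T)-Q(\vZ)|>\eta|Q(\vZ)|\Big\}\longrightarrow0 .
\]
\end{prop}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Condition on the data and the innovations, and work on the event of Proposition~\ref{prop:flip}. Choose uniformly at random disjoint sets $C_1,\ldots,C_{r+1}$ in the bands, outside $A$, each with $a_l$ elements in each $B_l^\pm$. For $J\subset\{1,\ldots,r+1\}$, put $C_J=\bigcup_{i\in J}C_i$. A function of $r$ coordinates is unaffected by at least one of the $C_i$. Therefore
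\[
\sum_J(-1)^{|J|}\big\{Q(\vZ^{A\cup C_J})-Q(\vZ)\big\}=0 .
\]
The term with $J=\emptyset$ is $Q(\widehat\vZ)-Q(\vZ)$. So it suffices to show that, for each $J\ne\emptyset$ and $\eta>0$,
\begin{equation}\label{eq:J}
\sup_{Q\in\mathcal Q_r}\p\big\{|Q(\vZ^{A\cup C_J})-Q(\vZ)|>\eta|Q(\vZ)|\big\}\longrightarrow0 .
\end{equation}

With conditional probability at least $1-4La^2/b\to1$, no pair is contained in $A$. On this event, let $T$ consist, at each level $l$, of the $2a_l$ pairs that meet $A$ and of the first $(|J|-1)a_l$ pairs that do not. The latter are among the first $(r+2)a_l$ pairs, so $T\subset\mathcal Y$.

The union of $T$ is $A\cup C'$, where $C'$ has $|J|a_l$ elements in each $B_l^\pm\setminus A$. Given the event, the law of $C'$ is invariant under permutations of each $B_l^\pm\setminus A$. Hence it is the law of $C_J$, and \eqref{eq:J} follows from Proposition~\ref{prop:swap}.
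\end{proof}

\subsection{Proofs of Propositions~\ref{prop:loc}--\ref{prop:swap}}\label{app:props}

\begin{proof}[\bf Proof of Proposition~\ref{prop:loc}]
We first find $\mathcal F_{t-1}$-measurable $h_t\ge0$ with $\sum_th_t^2=o_{\p}(1)$ such that, w.p.a.~1,
\begin{equation}\label{eq:h}
\big|\widehat V_t^{1/2}-V_t^{1/2}\big|\le h_t\quad\text{whenever }\min\{V_t,\widehat V_t\}\le Kp .
\end{equation}
Fix $\delta>0$. With probability at least $1-3\delta$ for large $n$, the bounds in \eqref{eq:bracket} hold and $\max_t\Delta_t$ is below a constant. If $x^*<\infty$, it is even below a null sequence. On this event, $\min\{V_t,\widehat V_t\}\le Kp$ forces both $|\varepsilon_t|$ and $|\widehat\varepsilon_t|$ to exceed some deterministic $x_n'\uparrow x^*$.

By Assumption~\ref{ass:F}, $\sqrt{\oF(x)}$ is a Lipschitz function of $\log(1+x)$ on $[x_n',\infty)$, with a constant $\kappa_n\to0$. In case (a) we take $h_t=\kappa_n\Delta_t$. In case (b), $\log\oF(x)$ is Lipschitz in $\log(1+x)$ there. Thus $\max\{V_t,\widehat V_t\}\le Cp$, and we take $h_t=C\sqrt p\,\Delta_t$. In both cases $\sum_th_t^2=o_{\p}(1)$. Letting $\delta\to0$ slowly with $n$ gives \eqref{eq:h}.

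Choose $\rho_n\to0$ so slowly that $\sum_th_t^2\le\rho_n^4$ w.p.a.~1. Set $h_t=0$ from the first $t$ at which the partial sum exceeds $\rho_n^4$. This preserves measurability and \eqref{eq:h}. Now
\[
\p\{V_t\le4h_t^2\text{ for some }t\}\le4\rho_n^4 .
\]
So $h_t<V_t^{1/2}/2$ for all $t$, w.p.a.~1. Together with \eqref{eq:h}, this gives \eqref{eq:loc} with $g_t=3h_t/\sqrt{Kp}$. Moreover, $\E\sum_{t\in W}g_t^2=9\E\sum_th_t^2\le9\rho_n^4$. Stopping once more, we may assume that $\sum_{t\in W}g_t^2\le\rho_n^2$.

To prove \eqref{eq:count}, condition on $W$, put $m=|W'|$ and fix $\rho>0$. Take a grid in $[0,1]$ with mesh at most $\rho/\sqrt m$ and at most $\sqrt m/\rho+2$ points. The supremum is at most the maximum over the grid of
\[
N(u)=\#\{t\in W':|\xi_t-u|\le g_t+\rho/\sqrt m\}.
\]
The conditional probabilities of these events given $\mathcal H_{t-1}$ sum to at most $2(\rho_n+\rho)\sqrt m\le4\rho\sqrt m$ for large $n$. Successive conditioning yields $\E e^{N(u)}\le e^{4(e-1)\rho\sqrt m}$, so $\p\{N(u)>8\rho\sqrt m\}\le e^{-\rho\sqrt m}$. A union bound over the grid completes the proof.
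\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:cube}]
If $q=\sum_U\widehat q(U)\prod_{i\in U}y_i$, then $c_T=(-2)^{|T|}\sum_{U\supset T}\widehat q(U)\prod_{i\in U}y_i$. Hence
\begin{equation}\label{eq:parseval}
\E\sum_{T\ne\emptyset}c_T^2\le5^r\Var q .
\end{equation}
Bonami's inequality states that $\E q^4\le9^r(\E q^2)^2$ (O'Donnell, 2014, Ch.~9). With the Paley--Zygmund inequality it gives
\begin{equation}\label{eq:PZ}
\p\{q^2\ge\E q^2/2\}\ge2\pi_0,\qquad\pi_0:=9^{-r}/8 .
\end{equation}

\emph{Step 1.} Put $\Phi(B)=\sum_{\emptyset\ne T\subset B}c_T^2$. We claim that there is a $\gamma=\gamma(r,\delta)>0$ such that $\p\{\Phi(B)>q^2\}\le\delta/2$, if $B$ contains each coordinate independently with probability $\gamma$. We amplify \eqref{eq:PZ} by repeated restrictions, in the spirit of Diakonikolas et al.\ (2009).

Choose $m\in\mathbb N$ and $\theta>0$ with $(1-\pi_0)^m+4\theta(1+5^r)\le\delta/2$. Then choose $\gamma_0>0$ with $(25+4/\theta)r\gamma_0\le\pi_0$. Let $B_0$ contain all coordinates, and let $B_{i+1}$ retain each element of $B_i$ independently with probability $\gamma_0$. Let $\mathcal A_i$ be generated by $B_0,\ldots,B_i$ and the signs outside $B_i$. Put
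\[
e_i=\E[q\mid\mathcal A_i],\qquad v_i=\Var(q\mid\mathcal A_i),\qquad s_i^2=e_i^2+v_i .
\]
A monomial of degree at most $r$ meets $B_{i+1}$ with probability at most $r\gamma_0$. So
\[
\E[(q-e_{i+1})^2\mid\mathcal A_i]=\E[v_{i+1}\mid\mathcal A_i]\le r\gamma_0s_i^2 .
\]
By \eqref{eq:PZ} and Markov's inequality, with conditional probability at least $\pi_0$ we have
\[
|q|\ge s_i/\sqrt2,\qquad|q-e_{i+1}|\le s_i/5,\qquad v_{i+1}\le\theta s_i^2/4 .
\]
These imply the $\mathcal A_{i+1}$-measurable event $v_{i+1}\le\theta e_{i+1}^2$. Let $j\ge1$ be the first index with $v_j\le\theta e_j^2$. Then $\p\{j>m\}\le(1-\pi_0)^m$.

Given $\mathcal A_j$, Chebyshev's inequality and \eqref{eq:parseval} show that $\Phi(B_j)\le e_j^2/4\le q^2$ fails with probability at most $4\theta(1+5^r)$. If $e_j=0$, then all three quantities vanish. Since $\Phi(B_m)\le\Phi(B_j)$ for $j\le m$, the claim holds with $\gamma=\gamma_0^m$.

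\emph{Step 2.} By Markov's inequality, with probability at least $1-\delta$ the point $\vy$ satisfies $\p\{\Phi(B)\le q^2\mid\vy\}\ge1/2$. Fix such a $\vy$. Among all weights $(w_T)_{T\ne\emptyset}$ with
\[
0\le w_T\le c_T^2/q^2,\qquad\sum_{T\ni i}w_T\le1\ \text{ for all }i,
\]
choose one with the largest total $w=\sum_Tw_T$. Here $0/0=0$ and $c/0=\infty$ for $c>0$. The variable $\Psi=\sum_{T\subset B}w_T$ satisfies
\[
\p\{\Psi\le1\}\ge\tfrac12,\qquad\E\Psi\ge\gamma^rw,\qquad\Var\Psi\le\sum_{T\cap T'\ne\emptyset}w_Tw_{T'}\le rw .
\]
Either $\gamma^rw<2$, or Chebyshev's inequality gives $1/2\le4r/(\gamma^{2r}w)$. In both cases $w\le8r\gamma^{-2r}$.

Let $E=\{i:\sum_{T\ni i}w_T=1\}$, so that $|E|\le rw$. By maximality, $w_T=c_T^2/q^2$ for every $T$ that is disjoint from $E$. The assertion follows with $M=8r^2\gamma^{-2r}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:flip}]
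Let $\Omega_n$ be the event that $\xi_{(k_L+b+1)}\le1/4$ and that all the intervals
\begin{equation}\label{eq:intervals}
(\xi_{(k_l-b)},\tau_l^-),\qquad(\tau_l^+,\xi_{(k_l+b+1)})
\end{equation}
have length at least $c_0/(2K)$. Since $\max_{j\le Kk}|\xi_{(j)}-j/(Kk)|=o_{\p}(1)$, we have $\p(\Omega_n)\to1$.

By \eqref{eq:loc} and the choice of $a$, w.p.a.~1 the numbers $\#\{t:\widehat\xi_t\le u\}$ and $\#\{t:\xi_t\le u\}$ differ by less than $a$ for all $u\le1/4$. On $\Omega_n$ it follows that
\[
\#\{t:\widehat\xi_t\le\tau_l^-\}\le k_l<\#\{t:\widehat\xi_t\le\tau_l^+\}.
\]
Suppose that $\widehat R_t\le k_l<R_t$. Then $\widehat\xi_t\le\tau_l^+$, and so $t\in W$. Either $R_t\le k_l+a$, or $\tau_l^+<\xi_t\le\tau_l^++g_t$. As $g_t\le\rho_n\to0$, the second alternative implies $t\in B_l^+\cap S$. Each alternative holds for at most $a$ indices.

In the same way, $R_t\le k_l<\widehat R_t$ implies $\widehat\xi_t>\tau_l^-$, and hence $t\in B_l^-\cap(X\cup S)$. The two groups have the same size, because both rankings place exactly $k_l$ indices above level $l$. Let $A$ be their union over all $l$.
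\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:swap}]
Let $\mathcal G_0$ be generated by $\vZ$, the bands and the matching. Let $\mathcal G_1$ be generated by $\mathcal G_0$, the order of the pairs, the sets $X$ and $W$, and the $V_t$ with $t$ in $X$ or outside the bands. Then $\Omega_n\in\mathcal G_1$. We first prove that, for every $\mathcal G_0$-measurable array $e_T\ge0$ indexed by the sets of pairs with $1\le|T|\le r$,
\begin{equation}\label{eq:thin}
\E\Big[I_{\Omega_n}\sum_{T\subset\mathcal Y}e_T\,\Big|\,\mathcal G_0\Big]\le\epsilon_n\Big(\sum_Te_T^2\Big)^{1/2},
\end{equation}
where the constants $\epsilon_n\to0$ do not depend on the array.

Work on $\Omega_n$. Given $\mathcal G_1$, the $\xi_t$ with $t\in B_l^\pm\setminus X$ are independent and uniform on the respective intervals \eqref{eq:intervals}. The vector $(V_t,\ldots,V_n)$ and the auxiliary randomization are independent of $\mathcal F_{t-1}$. So the conditional law of $\xi_t$ given $\mathcal G_1\vee\mathcal F_{t-1}$ equals that given $\mathcal G_1$ and $V_1,\ldots,V_{t-1}$. Thus $\pi_t=\p\{t\in S\mid\mathcal G_1\vee\mathcal F_{t-1}\}$ satisfies $\pi_t\le Cg_tI\{t\in W\}$, and $\sum_t\pi_t^2\le C^2\rho_n^2$. For any $\mathcal G_1$-measurable $e\ge0$, we obtain
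\begin{equation}\label{eq:adapted}
\E\Big[\sum_{t_1<\cdots<t_j}e(t_1,\ldots,t_j)\prod_{i=1}^jI\{t_i\in S\}\,\Big|\,\mathcal G_1\Big]\le(C\rho_n)^j\Big(\sum e^2\Big)^{1/2}.
\end{equation}
Indeed, replace the last indicator by $\pi_{t_j}$, apply the Cauchy--Schwarz inequality to the sum over $t_j$, and use induction on $j$.

Let $\mathcal X\subset\mathcal Y$ consist of the pairs that meet $X$ or are among the first $2(r+2)a$ of their level. This set is $\mathcal G_1$-measurable. Given $\mathcal G_0$, it is at each level the union of three independent uniform subsets, of sizes $a$, $a$ and $2(r+2)a$. Hence $\p\{T\subset\mathcal X\mid\mathcal G_0\}\le\beta^{|T|}$ with $\beta=(2r+6)a/b$. Note that $\beta^2Lb\to0$.

Every $T\subset\mathcal Y$ is the disjoint union of a set $T_1\subset\mathcal X$ of $i$ pairs and of the $j$ pairs containing some $t_1<\cdots<t_j$ in $S$. For fixed $(i,j)$, apply \eqref{eq:adapted} for each $T_1$. Then average over $\mathcal X$ and apply the Cauchy--Schwarz inequality to the sum over $T_1$. Each $T$ has at most $3^r$ possible representations, so the contribution of $(i,j)$ is at most
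\[
(C\rho_n)^j(\beta^2Lb)^{i/2}\Big(3^r\sum_Te_T^2\Big)^{1/2}.
\]
Summing over $1\le i+j\le r$ proves \eqref{eq:thin}.

Now fix $\delta>0$ and $Q\in\mathcal Q_r$. Condition on the unordered pairs of each level and on the $Z_t$ outside the bands. Exchanging the two ranks in a pair preserves the joint law. So the signs that record which member of each pair lies in $B_l^-$ are independent and uniform. As a function of these signs, $Q(\vZ)$ is a polynomial of degree at most $r$, and its differences $c_T$ are $\mathcal G_0$-measurable.

By Proposition~\ref{prop:cube}, on a $\mathcal G_0$-event of probability at least $1-\delta$ there is a $\mathcal G_0$-measurable set $E$ of at most $M$ pairs with $\sum_{T\ne\emptyset,\,T\cap E=\emptyset}c_T^2\le MQ(\vZ)^2$. We apply \eqref{eq:thin} twice on this event. Taking $e_T=1$ for the singletons in $E$, and $e_T=0$ otherwise, gives
\[
\p\{\Omega_n,\ \mathcal Y\cap E\ne\emptyset\mid\mathcal G_0\}\le\epsilon_n\sqrt M .
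\]
Taking $e_T=|c_T|I\{T\cap E=\emptyset\}$ and using Markov's inequality gives
\[
\p\Big\{\Omega_n,\ \sum_{\emptyset\ne T\subset\mathcal Y\setminus E}|c_T|>\eta|Q(\vZ)|\,\Big|\,\mathcal G_0\Big\}\le\epsilon_n\sqrt M/\eta .
\]
If $Q(\vZ)=0$, the last sum is zero, so the bound holds in that case as well. By \eqref{eq:newton}, the probability in the proposition is at most $\delta+\p(\Omega_n^c)+\epsilon_n\sqrt M(1+1/\eta)$. This bound does not depend on $Q$, and $\delta$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:chi}}\label{app:chi}

By Corollary~\ref{cor:all}, we may work with
\[
\widetilde{\mathcal P}=\frac1\lambda\sum_{d=1}^D(N_d-\lambda)^2,\qquad N_d=\#\{t>d:R_t\le k,\ R_{t-d}\le k\}.
\]
In this appendix, $a=p\sqrt D$ and $b=D^{3/2}/n$.

\begin{prop}\label{prop:clt}
If $p\to0$, $\lambda\to\infty$, $D\to\infty$ and $a,b\le1$, then
\[
\frac{\widetilde{\mathcal P}-D}{\sqrt D}+2a+\frac b2-\frac{a^2b}3\dto N(0,2).
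\]
\end{prop}

\begin{proof}[\bf Proof of Theorem~\ref{thm:chi}]
For sufficiency, take any sequence $D\le D_n$. Along a subsequence, $D$ is constant or tends to infinity. In the first case Theorem~\ref{thm:fun} applies. In the second case $a,b\to0$, and Proposition~\ref{prop:clt} gives the same normal limit as that of $(\chi^2_D-D)/\sqrt D$. The limit laws are continuous, so the convergence is uniform in $c$.

For necessity, note that for $D=1$ the statistic takes at most $2\sqrt\lambda+1$ values in $[0,1]$. Its law can approach $\chi_1^2$ only if $\lambda\to\infty$. Next, let $m_n=\min\{p^{-2},n^{2/3}\}$, and suppose that $D_n\ge\theta m_n$ along a subsequence, where $\theta\in(0,1]$. For $D=\lfloor\theta m_n\rfloor$ we have $a,b\le1$, and $\max\{a,b\}$ is bounded away from zero. So is the shift $2a+b/2-a^2b/3\ge2a+b/6$, and the approximation fails.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:clt}]
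\emph{Step 1: the random threshold.} Put $X_t=X_t(v)=I\{V_t\le v\}-v$. The $k$-th smallest of the $V_t$ is $\tau=p+O_{\p}(\sqrt k/n)$. Consider a form $\Pi(v)=\sum_{|T|=j}c_T\prod_{t\in T}X_t(v)$ with deterministic coefficients and $1\le j\le4$. The $X_t(v)/(1-v)$ are independent martingales in $v$. So $\Pi(v)/(1-v)^j$ is a martingale, with second moment $\|c\|^2\{v/(1-v)\}^j$, where $\|c\|^2=\sum_Tc_T^2$. Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\sup_{v\le2p}\Pi(v)^2\le Cp^j\|c\|^2,\qquad\Pi(\tau)=\Pi(p)+o_{\p}(p^{j/2}\|c\|).
\end{equation}

\emph{Step 2: an expansion.} Let $G_d=\sum_{t>d}X_tX_{t-d}$ and $\varsigma=v(1-v)$. Since $X_t^2=\varsigma+(1-2v)X_t$,
\begin{equation}\label{eq:expand}
\sum_{d\le D}G_d^2=\varsigma^2\sum_d(n-d)+\varsigma(1-2v)\sum_d\sum_{t>d}(X_t+X_{t-d})+\Pi_4+\mathcal R,
\end{equation}
where $\Pi_4=2\sum_d\sum_{d<s<t-D}X_sX_{s-d}X_tX_{t-d}$ and
\begin{align*}
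\mathcal R={}&(1-2v)^2\sum_dG_d+2\sum_d\sum_{t>2d}X_t\{\varsigma+(1-2v)X_{t-d}\}X_{t-2d}\\
&+2\sum_d\ \sum_{s>d,\ 0<t-s\le D,\ t-s\ne d}X_sX_{s-d}X_tX_{t-d}.
\end{align*}
Each set of four indices occurs at most twice in the quartic sums. By \eqref{eq:doob},
\[
\mathcal R(\tau)=O_{\p}(\sqrt{D\lambda}+D\lambda/\sqrt n)=o_{\p}(\lambda\sqrt D),\qquad\Pi_4(\tau)=\Pi_4(p)+o_{\p}(\lambda\sqrt D).
\]

Let $E_d=\sum_{t\le d}X_t+\sum_{t>n-d}X_t$. At $v=\tau$ we have $\sum_{t>d}(X_t+X_{t-d})=2n(p-\tau)-E_d$. The derivative of $\varsigma^2$ is $2\varsigma(1-2v)$. By Taylor's formula and \eqref{eq:doob}, the first two terms of \eqref{eq:expand} therefore add up to
\[
nDp^2(1-p)^2-\tfrac12p^2D^2\{1+o_{\p}(1)\}+O_{\p}\big(Dp+(Dp)^{3/2}\big).
\]
The last term is $o_{\p}(\lambda\sqrt D)$, because $D\le n^{2/3}$ and $k\gg\sqrt n$. Hence, at $v=\tau$,
\begin{equation}\label{eq:G}
\frac1\lambda\sum_dG_d^2=D-\Big(2a+\frac b2\Big)\sqrt D+\frac{\Pi_4(p)}\lambda+o_{\p}(\sqrt D).
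\end{equation}

Still at $v=\tau$, we have $N_d-\lambda=G_d-e_d$ with $e_d=d\tau^2+\tau E_d+n(\tau-p)^2$. By \eqref{eq:doob},
\[
\frac1\lambda\sum_d\{\tau E_d+n(\tau-p)^2\}^2=O_{\p}(ab+D/n)=O_{\p}(1).
\]
It follows that $\lambda^{-1}\sum_de_d^2=(a^2b/3)\sqrt D+o_{\p}(\sqrt D)$. For the cross terms, \eqref{eq:doob} gives
\[
\tau^2\sum_ddG_d=O_{\p}(a^2\sqrt{D\lambda}),\qquad n(\tau-p)^2\sum_dG_d=O_{\p}(p\sqrt{D\lambda}).
\]
In $\sum_dG_dE_d$, the terms with three distinct indices make up a cubic form with $\|c\|^2=O(nD^2)$. There are $O(D^2)$ other terms, and the supremum of each over $v\le2p$ has mean $O(p^2)$ in absolute value. So $\tau\sum_dG_dE_d=O_{\p}(a\sqrt{Dp\lambda}+ab\lambda)$. All three cross terms are $o_{\p}(\lambda\sqrt D)$. In view of \eqref{eq:G}, it remains to show that $\Pi_4(p)/(\lambda\sqrt{2D})\dto N(0,1)$.

\emph{Step 3: the central limit theorem.} Set $v=p$. Let $\bm G^{(m)}=(G_d^{(m)})_{d\le D}$ be computed from $X_1,\ldots,X_m$ only. Then
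\[
\Pi_4=2\sum_{t>D}X_tH_t,\qquad H_t=\sum_dX_{t-d}G_d^{(t-D-1)},
\]
is a sum of martingale differences. After normalization, it suffices to show that their fourth moments sum to $o(1)$ and that their conditional variances sum to $1+o_{\p}(1)$ (Hall and Heyde, 1980, Cor.~3.1).

Splitting by the parity of $\lfloor t/d\rfloor$ writes $G_d^{(m)}$ as two sums of independent terms. So $\E(G_d^{(m)})^4\le C\lambda^2$. Given $\mathcal F_{t-D-1}$, the summands of $H_t$ are independent. Thus
\[
\E[H_t^2\mid\mathcal F_{t-D-1}]=\varsigma\|\bm G^{(t-D-1)}\|^2,\qquad\E H_t^4\le C(p^2D^2+pD)\lambda^2 .
\]
The normalized fourth moments therefore sum to $O(p/\lambda+1/(\lambda D))=o(1)$.

The normalized conditional variances sum to $2\varsigma\sum_tH_t^2/(D\lambda^2)$. The variables $H_t^2-\E[H_t^2\mid\mathcal F_{t-D-1}]$ are uncorrelated at distances of $D$ or more. Replacing $H_t^2$ by its conditional mean thus causes an error with variance $O((p^2D+p)/\lambda)=o(1)$. Finally, \eqref{eq:expand} for $m$ observations and \eqref{eq:doob} give
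\[
\|\bm G^{(m)}\|^2=\varsigma^2\sum_d(m-d)_++o(D\lambda)
\]
in $L^2$, uniformly in $m\le n$. So the sum of the conditional variances is $\varsigma^4n^2/\lambda^2+o_{\p}(1)=1+o_{\p}(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fun}}\label{app:fun}

Let $C_d(u,v)=\#\{t>d:V_t\le u,\ V_{t-d}\le v\}$, and define $\widehat C_d$ in the same way from the $\widehat V_t$. The following is essentially Proposition~5 of Hoga (2021). We include a short proof.

\begin{prop}\label{prop:sheet}
If $p\to0$ and $\lambda\to\infty$, the processes $\lambda^{-1/2}\{C_d(px,py)-\lambda xy\}$, $d\le D$, converge jointly to independent Brownian sheets, uniformly on compact sets.
\end{prop}

\begin{proof}
Two summands that involve the same pair of indices have covariance $p^2\min(x,x')\min(y,y')+O(p^4)$. Summands that share one index have covariance $O(p^3)$, and all others are independent. The summands are bounded and $D$-dependent, and $\lambda\to\infty$. So the central limit theorem for $m$-dependent arrays (Orey, 1958) yields the finite-dimensional convergence.

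For tightness, split the indices by the parity of $\lfloor t/d\rfloor$. Within each class, the pairs $(V_t,V_{t-d})$ are i.i.d.\ uniform. A binomial number of them, of order $\lambda$, falls into a square $[0,Cp]^2$. Given this number, they are i.i.d.\ uniform on that square, and Donsker's theorem applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:fun}]
Use Proposition~\ref{prop:loc} with $K=8K_0$, and let $x,y\le2K_0$. On the event \eqref{eq:loc}, a summand of $\widehat C_d(px,py)$ can differ from that of $C_d(px,py)$ only if $t$ and $t-d$ both lie in $W$. In addition, we must have $|\xi_t-x/K|\le g_t$ or $|\xi_{t-d}-y/K|\le g_{t-d}$.

The set $W'=\{t\in W:t-d\in W\text{ or }t+d\in W\}$ has size of exact order $\lambda$ in probability. By \eqref{eq:count},
\[
\sup_{x,y\le2K_0}|\widehat C_d(px,py)-C_d(px,py)|=o_{\p}(\sqrt\lambda).
\]
So Proposition~\ref{prop:sheet} holds for $\widehat C_d$ as well.

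With $W'=W$, \eqref{eq:count} shows that $\#\{t:\widehat V_t\le px\}=kx+O_{\p}(\sqrt k)$, uniformly in $x\le2K_0$. Choose $w_n\to0$ with $\sqrt k\,w_n\to\infty$ and $\sqrt\lambda\,w_n\to0$, which is possible because $\lambda=o(k)$. Then, w.p.a.~1, for all $x,y\le K_0$,
\[
\widehat C_d\big(p(x-w_n),p(y-w_n)\big)\le k\widehat\Lambda_n^{(d)}(x,y)\le\widehat C_d\big(p(x+w_n),p(y+w_n)\big),
\]
where the left side is zero if an argument is negative. Since $\sqrt n/k=\lambda^{-1/2}$ and the Brownian sheet is continuous, the first assertion follows. On the line $(x,y)=(2-2z,2z)$, the sheet has covariance $4\{\min(z,z')-zz'\}$. The continuous mapping theorem gives the two stated limits.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Let $\mu_t\equiv0$, $\theta^\circ=0$ and $\widehat\theta=n^{-1/2}$. For a null sequence $s=s_n\ge0$ chosen below, define
\[
\sigma_t(n^{-1/2})=\exp\big(-s_nI\{\oF(|Y_{t-1}|)\le2k(n)/n\}\big),\qquad t\ge2,
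\]
and set $\sigma_t(\theta)=1$ in all other cases. Then $Y_t=\varepsilon_t$, and \eqref{eq:bracket} holds with $\Delta_t=sI\{V_{t-1}\le2p\}$. Thus $\max_t\Delta_t\le s$ and $\sum_t\Delta_t^2=O_{\p}(ks^2)$. Since $s_n\to0$, we also have $\sigma_t(\theta)\to1$ as $\theta\to0$, uniformly in $t$. So the approximation condition of Hoga (2021) is met.

Put $G(y)=\oF(e^y)$, and let $e^{y^*}$ be the $k$-th largest absolute residual. Define $u=G(y^*)$, $u'=G(y^*-s)$ and $g=u'-u$. The $k$-th smallest of the $V_t$ lies in $[u,u']$. Moreover, w.p.a.~1,
\[
\{t:\widehat R_t\le k\}=\{t:V_t\le u\}\cup\{t\ge2:V_t\le u',\ V_{t-1}\le2p\}.
\]
In both parts of the proof we shall have $g=o_{\p}(p)$, so that $u/p$ and $u'/p$ tend to one in probability. Counting the elements of the above set with Proposition~\ref{prop:sheet} gives $k=nu+2npg+O_{\p}(\sqrt k)$. That is,
\begin{equation}\label{eq:u}
u=p-2pg+O_{\p}(\sqrt k/n).
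\end{equation}
If $V_{t-1}\le u$ and $V_t\le u'$, then both $t-1$ and $t$ are in the set. Therefore $k\widehat\Lambda_n^{(1)}(1,1)\ge C_1(u',u)$. By Proposition~\ref{prop:sheet} and \eqref{eq:u},
\[
\sqrt n\{\widehat\Lambda_n^{(1)}(1,1)-p\}\ge\mathcal N_n+\sqrt n\,g\{1+o_{\p}(1)\},\qquad\mathcal N_n\dto N(0,1).
\]
Suppose that $\sqrt n\,g\ge c>0$ w.p.a.~1. Let $\mathcal N$ be standard normal. For large $z$,
\[
\liminf_{n\to\infty}\p\{\mathcal P_n^{(1)}(1,1)>z^2\}\ge\p\{\mathcal N>z-c\}>2\p\{\mathcal N>z\},
\]
which rules out the $\chi_1^2$-limit. So it suffices to arrange that $g=o_{\p}(p)$ and $\sqrt n\,g\ge c$ w.p.a.~1, at least along a subsequence.

\emph{Part (ii).} Take $s=\lambda^{-1/2}$, so that $ks^2=n/k$. The von Mises condition gives $u'/u=\exp[\{\alpha+o_{\p}(1)\}s]$. Hence $g=\alpha sp\{1+o_{\p}(1)\}$ and $\sqrt n\,g\to\alpha$ in probability.

\emph{Part (i).} For continuous $F$, Assumption~\ref{ass:F} says exactly that the Lipschitz constant of $\sqrt G$ on $[y,\infty)$ tends to zero as $y\uparrow\log x^*$. Since it fails, there is a $\kappa>0$ such that for each $j$ we can find $y_1<y_2$ with
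\[
0<G(y_2)\le G(y_1)\le1/j,\qquad\sqrt{G(y_1)}-\sqrt{G(y_2)}>\kappa(y_2-y_1).
\]
By subdividing the interval, we can make $s=y_2-y_1$ as small as we wish, while $\bar p=\{G(y_1)+G(y_2)\}/2$ stays above a fixed positive number. As $G$ is uniformly continuous, we may require
\[
\sup_y|G(y-s)-G(y)|\le\bar p/j,\qquad s^2\le\bar p/j .
\]
Put $k=\lceil s^{-2}\rceil$ and $n=n_j=\lfloor k/\bar p\rfloor$, with $s$ so small that $n_j>n_{j-1}$. For all other $n$, take $s_n=0$ and $k=\lfloor n^{3/4}\rfloor$. Then $p\to0$, $\lambda\to\infty$ and $ks^2=O(1)$, so Assumption~\ref{ass:res}(a) holds.

Along the sequence $n_j$ we have $g=o(p)$ and $p=\bar p+o(1/n)$. Also,
\[
w:=G(y_1)-G(y_2)\ge\kappa s\sqrt{\bar p}=\{\kappa+o(1)\}/\sqrt n .
\]
On the event $g<w/4$, equation \eqref{eq:u} gives $u=\bar p+o_{\p}(w)$. Then $u>G(y_2)$, so $y^*<y_2$ and $u'\ge G(y_1)=\bar p+w/2$. This forces $g\ge w/2-o_{\p}(w)$, so the event has vanishing probability. Hence $\sqrt n\,g\ge\kappa/5$ w.p.a.~1 along $n_j$, which completes the proof. \qed

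\end{document}
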